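\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Arboreal models and iterated square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez-Gavela, Eliashberg and Nadler that an arboreal singularity is determined up to ambient symplectomorphism by its dimension and its signed rooted tree. The coordinates in which an arboreal front is standard are written down directly, one for each vertex, as iterated square roots. The analysis consists of Taylor's formula and the inverse function theorem. All choices are convex, so the parametric theorem and the homotopy type of the symmetry group of a model come from the same construction.
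\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

The arborealization program seeks to describe Weinstein manifolds through skeleta whose singularities belong to a combinatorial list. This paper gives a new proof of the local result on which the program rests.

Arboreal singularities are due to Nadler \cite{N}, and signs were added by Starkston \cite{St} and Eliashberg \cite{E}. Their uniqueness up to ambient symplectomorphism was established by \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN}, and is used in \cite{AGEN2,ALW}. We know of no proof other than that of \cite{AGEN}. It enlarges the models to unsigned ones and computes their tangency loci. It then straightens these loci in a double induction, by flows obtained from a system of Hamilton--Jacobi equations, and finally returns to the signed models. The proof below needs none of these steps, and assumes no result of \cite{AGEN}.

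We first recall the class of singularities. Contact structures are cooriented, and contactomorphisms respect the coorientation. We write $\pi:S^*\R^m\to\R^m$ for the front projection. The Liouville cone $C(\Lambda)\subset T^*\R^m$ of $\Lambda\subset S^*\R^m$ is the union of the closed rays belonging to $\Lambda$.

\begin{definition}[{\cite[Definition 1.1]{AGEN}}]\label{def:arb}
The classes $\Arb^{symp}_m$ and $\Arb^{cont}_m$ of $m$-dimensional Lagrangian and Legendrian germs are generated from the point $T^*\R^0$ by four operations.
\begin{enumerate}
\item Apply a symplectomorphism or a contactomorphism.
\item Replace a Lagrangian $L\subset X$ by $L\times\R\subset X\times T^*\R$.
\item Replace a Lagrangian germ at $0\in T^*\R^m$ by its Legendrian lift through $0\in J^1\R^m$.
\item Given $\Lambda^1,\dots,\Lambda^\ell\subset S^*\R^m$ in $\Arb^{cont}_{m-1}$, centered at distinct points over $0$, form $\R^m\cup C(\Lambda^1)\cup\dots\cup C(\Lambda^\ell)$. Here $\pi$ must immerse every closed smooth piece of every $\Lambda^j$, and the projections of strata of distinct $\Lambda^j$ must be mutually transverse.
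\end{enumerate}
\end{definition}

Such a germ is a union of smooth pieces with corners, indexed by the vertices of a rooted tree. Operations (1)--(3) carry along the pieces and the tree. In (4) the pieces are the zero section and the cones over the old pieces, and the zero section gives a new root, joined to the old roots. At this moment the edges issuing from the old roots receive signs, by a rule recalled in Section \ref{sec:signs}. The outcome is a \emph{signed rooted tree} $\cT$: a finite rooted tree with a sign on every edge not containing the root.

Let $n$ be the number of non-root vertices of $\cT$. Section \ref{sec:models} describes the model front $H_\cT\subset\R^n$, Lagrangian $L_\cT\subset T^*\R^n$ and Legendrian $\Lambda_\cT\subset J^1\R^n$. The two main results of \cite{AGEN} are the following.

\begin{theorem}\label{thm:main}
A germ in $\Arb^{symp}_m$ with signed rooted tree $\cT$ is ambiently symplectomorphic to $L_\cT\times\R^{m-n}$. A germ in $\Arb^{cont}_m$ with tree $\cT$ is ambiently contactomorphic to $\Lambda_\cT\times\R^{m-n}$. In particular, two arboreal singularities with the same dimension and the same signed rooted tree are equivalent.
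\end{theorem}

\begin{theorem}\label{thm:aut}
Let $D(\R^n,H_\cT)$ be the group of germs of diffeomorphisms of $(\R^n,0)$ preserving the cooriented front $H_\cT$. The natural map $D(\R^n,H_\cT)\to\Aut(\cT)$ has weakly contractible fibers. Moreover, cotangent lift is a weak equivalence from $D(\R^n,H_\cT)$ to the group of germs of symplectomorphisms preserving $L_\cT$.
\end{theorem}

Homotopies in groups of germs are understood in terms of smooth families. Both theorems follow from the Stability Theorem \ref{thm:stab} and its parametric form, which put the front arising in operation (4) into standard position.

We conclude with the idea of the proof. When all signs are positive, the piece of $H_\cT$ belonging to a vertex at distance $k$ from the root satisfies
\[
x_k=-\sqrt{x_{k-1}+\sqrt{x_{k-2}+\dots+\sqrt{x_1}}}\,.
\]
On an arbitrary arboreal front we take this formula as the \emph{definition} of $x_k$ along the $k$-th piece, and extend $x_k$ to the ambient space in any way. The point is that the radical is smooth on that piece. Each radicand vanishes to order exactly two along one boundary face, because there the piece is tangent to an earlier one. A coordinate, once chosen, is never changed, and different branches of the tree do not interact.

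\subsection{Acknowledgements}

The theorems, the models, the sign rule and the substitution in Lemma \ref{lem:tilt} come from \cite{AGEN}. Two ideas from that paper are close to our argument. In \cite[\S2.1]{AGEN} a square root gives a homeomorphism relating models of consecutive dimensions, and in \cite[\S3.5]{AGEN} tangency is converted into divisibility by squares. What is new here is the use of iterated roots as smooth coordinates on the unknown front. Writing a function as $us^2$ and absorbing $\sqrt{|u|}$ into $s$ is the classical proof of the Morse lemma. The rescaling in the proof of Theorem \ref{thm:aut} is the usual Alexander trick. Citations of \cite{AGEN} follow the numbering of the arXiv text.

\section{Arboreal models}\label{sec:models}

A \emph{quadrant} is a product $\R_{\ge0}^a\times\R^b$. A function on it is smooth if it extends smoothly to $\R^{a+b}$. We use Taylor's formula in the following form, where $s$ is one of the coordinates. If $g$ vanishes along $\{s=0\}$, then $g/s$ is smooth. If $dg$ also vanishes there, then $g/s^2$ is smooth. The quotients depend smoothly on any parameters.

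\subsection{Quadratic fronts}

Given signs $\eps_2,\dots,\eps_k$, the \emph{system of length $k$} is
\begin{equation}\label{eq:sys}
x_i+\eps_it_i=\eps_{i+1}t_{i+1}^2\quad(1\le i<k),\qquad x_k+\eps_kt_k=0,
\end{equation}
where $t_2,\dots,t_k\ge0$ and the term $\eps_1t_1$ is read as zero. Put $P_1=1$ and $P_i=2^{i-1}t_2\cdots t_i$.

\begin{lemma}\label{lem:sys}
Let $x_1,\dots,x_i$ and $t_2,\dots,t_i\ge0$ be smooth functions on a manifold with corners which satisfy the first $i-1$ equations of \eqref{eq:sys}.
\begin{enumerate}
\item[(a)] At each point, the values of $x_1,\dots,x_{i-1}$ determine those of $t_2,\dots,t_i$.
\item[(b)] $\sum_{r\le i}P_r\,dx_r=P_i\,d(x_i+\eps_it_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take nonnegative square roots in succession. Part (b) is trivial for $i=1$. Differentiating the $r$-th equation gives $P_r\,d(x_r+\eps_rt_r)=P_{r+1}\,d(\eps_{r+1}t_{r+1})$, and adding $P_{r+1}dx_{r+1}$ yields the inductive step.
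\end{proof}

\subsection{The models of a signed rooted tree}

Let $\cT$ have root $\rho$, and let $N$ be the set of its $n$ other vertices. We order the vertices away from $\rho$. A vertex $\alpha\in N$ is the end of a unique path
\[
\rho<\alpha_1<\dots<\alpha_k=\alpha,
\]
and $k$ is its \emph{depth}. \emph{Whenever $\alpha$ is fixed, we abbreviate a subscript $\alpha_i$ to $i$.} For a vertex $\gamma$ of depth at least two, $\eps_\gamma$ is the sign of the edge joining $\gamma$ to its parent.

Let $H_\alpha\subset\R^N$ be the set of points for which $x_1,\dots,x_k$ solve \eqref{eq:sys} with some $t_2,\dots,t_k\ge0$. Solving from the last equation backwards expresses the $t_i$, and then $x_1$, as polynomials in $x_2,\dots,x_k$. So $H_\alpha$ is a domain in a polynomial graph. It is a quadrant, with coordinates $t_2,\dots,t_k$ and $x_\gamma$, $\gamma\not\le\alpha$. By Lemma \ref{lem:sys}(b), the covector $\sum_{r\le k}P_r\,dx_r$ is conormal to $H_\alpha$. We use it to coorient $H_\alpha$.

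\begin{definition}
The model front is $H_\cT=\bigcup_{\alpha\in N}H_\alpha$. The model Lagrangian $L_\cT\subset T^*\R^N$ has as its pieces the zero section and the nonnegative conormal bundles of the $H_\alpha$. The model Legendrian is $\Lambda_\cT=\{0\}\times L_\cT\subset J^1\R^N$.
\end{definition}

These are the models of \cite[\S2]{AGEN}. Up to signs of the variables and an overall sign, our $t_i$ are the nested polynomials $h_{i,j}$ used there, and the conditions $t_i\ge0$ cut out the same quadrants.

\subsection{Faces and tangent spaces}

Let $\rho_1,\dots,\rho_\ell$ be the children of $\rho$. Let $\cT_j$ be the signed rooted tree formed by the vertices $\gamma\ge\rho_j$; the signs of the edges at $\rho_j$ are forgotten. Consider a stabilized model
\[
\Lambda_{\cT_j}\times\R^{d_j}\subset J^1\R^{m-1}.
\]
We use coordinates $(z,y,\eta)$ and the contact form $dz+\eta\,dy$. The coordinates $y$ consist of the $y_\gamma$, $\gamma>\rho_j$, together with $d_j$ stabilizing ones.

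Fix a path $\rho_j=\alpha_1<\dots<\alpha_k$. The corresponding pieces are $\Lambda_1=\{z=0,\ \eta=0\}$ and, for $k\ge2$, the quadrant $\Lambda_k$ given by $z=0$ and
\begin{equation}\label{eq:leg}
y_2=\eps_3s_3^2,\qquad y_i=\eps_{i+1}s_{i+1}^2-\eps_is_i\ \ (3\le i\le k),\qquad \eta_i=2^{i-2}s_2\cdots s_i\ \ (2\le i\le k).
\end{equation}
Here $s_2,\dots,s_k\ge0$ and $s_{k+1}=0$. The remaining $y$ are free and the remaining $\eta$ vanish. The next lemma is read off from \eqref{eq:leg}.

\begin{lemma}\label{lem:faces}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] For $2\le i\le k$, the face $\{s_i=0\}$ of $\Lambda_k$ lies in $\Lambda_{i-1}$, and $y_i=\eps_{i+1}s_{i+1}^2$ on it. For $i=k$ this face equals $\Lambda_{k-1}\cap\{y_k=0\}$.
\item[(b)] The $s_2$-axis of $\Lambda_k$ is the nonnegative $\eta_2$-axis. Its velocity $v=\partial/\partial\eta_2$ satisfies
\[
T_0\Lambda_k=T_0\Lambda_2=\R v\oplus(T_0\Lambda_1\cap\ker dy_2).
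\]
If $k\ge3$, then $dy_k=-\eps_k\,ds_k$ on $T_0\Lambda_k$.\qed
\end{enumerate}
\end{lemma}

\section{The stability theorem}

\subsection{Signs}\label{sec:signs}

Put $M=\R^m$. Let $\phi_j:(J^1\R^{m-1},0)\to(S^*M,\zeta_j)$ be a germ of contactomorphism, where $\pi(\zeta_j)=0$. We identify $\Lambda_{\cT_j}\times\R^{d_j}$ with its image $\Lambda^j$, and suppose that $\pi$ immerses each of its pieces.

Let $\nu$ be the tangent space at $\zeta_j$ to the fiber of $\pi$. The contact hyperplane there is $T_0\Lambda_1\oplus\nu$. Given a child $\alpha_2$ of $\rho_j$, write
\begin{equation}\label{eq:a}
v=v'+v'',\qquad v'\in T_0\Lambda_1,\quad v''\in\nu,\qquad a=-dy_2(v').
\end{equation}
Then $a\ne0$. Otherwise $v'\in T_0\Lambda_2$ by Lemma \ref{lem:faces}(b), so $v''\in T_0\Lambda_2\cap\nu=0$, whereas $v\notin T_0\Lambda_1$. Define
\[
\eps(\nu,\Lambda^j,\alpha_2)=\operatorname{sign}a.
\]
In the symplectic reduction of $T_0\Lambda_1+T_0\Lambda_2$, the planes $T_0\Lambda_1$, $T_0\Lambda_2$, $\nu$ become the lines $\eta_2=0$, $y_2=0$, $y_2=a\eta_2$. The sign records the cyclic order of these lines, so it does not depend on the parametrization $\phi_j$. It is the sign of \cite[\S3.1]{AGEN}, which operation (4) assigns to the edge $[\rho_j,\alpha_2]$.

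\subsection{Stability of arboreal fronts}

Suppose that a germ $\phi_j$ is given for each $j=1,\dots,\ell$. The pieces $\Lambda_\alpha$ of $\Lambda=\bigcup_j\Lambda^j$ are then indexed by $\alpha\in N$. Let $Y_j=\phi_j(\{0\}\times\R^{d_j})$ be the smallest stratum of $\Lambda^j$.

\begin{theorem}\label{thm:stab}
Assume that
\begin{enumerate}
\item[(i)] $\pi$ immerses every closed piece $\Lambda_\alpha$;
\item[(ii)] the conormal spaces at $0$ of $\pi(Y_1),\dots,\pi(Y_\ell)$ are linearly independent;
\item[(iii)] $\eps(\nu,\Lambda^j,\gamma)=\eps_\gamma$ for every $j$ and every child $\gamma$ of $\rho_j$.
\end{enumerate}
Then there is a germ of diffeomorphism $(M,0)\to(\R^N\times\R^{m-n},0)$ taking each cooriented hypersurface $\pi(\Lambda_\alpha)$ to $H_\alpha\times\R^{m-n}$. Its cotangent lift takes $M\cup C(\Lambda)$ to $L_\cT\times\R^{m-n}$, piece by piece.
\end{theorem}

This contains \cite[Theorem 3.5]{AGEN}. That theorem is phrased with Weinstein hypersurface embeddings of $T^*\R^{m-1}$, and these extend by the Reeb flow to contactomorphisms $\phi_j$. We prove Theorem \ref{thm:stab} in Sections \ref{sec:roots} and \ref{sec:end}, after drawing its consequences.

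\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on the number of operations that every germ is equivalent to its model, piece by piece. Operations (1) and (2) are clear.

For (3), let $\psi$ be a germ of symplectomorphism of $(T^*\R^m,0)$ taking $L$ to its model. Put $\lambda=\eta\,dy$, and choose $S$ with $dS=\lambda-\psi^*\lambda$ and $S(0)=0$. The map $(z,u)\mapsto(z+S(u),\psi(u))$ preserves $dz+\lambda$. So it takes the lift of $L$ to a lift of the model through $0$. Since $\lambda$ vanishes on the pieces of the model, this lift lies in $\{z=0\}$, and is the model Legendrian.

For (4), the inductive hypothesis provides the $\phi_j$. The transversality required in Definition \ref{def:arb} gives (i) and (ii), and (iii) is the definition of the new signs. Now apply Theorem \ref{thm:stab}.
\end{proof}

\begin{remark}
Multiplying by the identity of $T^*\R$ extends the theorem to the singularities with boundary $L\times\R_{\ge0}$. Allowing contactomorphisms that reverse the coorientation produces no new germs, since $(z,y,\eta)\mapsto(-z,-y,\eta)$ takes a model to the model with all signs reversed.
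\end{remark}

The models themselves satisfy the hypotheses of Theorem \ref{thm:stab}. We need this only for Theorem \ref{thm:aut}.

\begin{lemma}\label{lem:tilt}
The positive conormal Legendrian of $H_\cT$ has the form $\bigcup_j\Lambda^j$, with $m=n$ and \textup{(i)--(iii)} satisfied.
\end{lemma}

\begin{proof}
Near $\zeta_j=dx_{\rho_j}$, normalize covectors $\sum p_\gamma dx_\gamma$ by $p_{\rho_j}=1$. Define $\phi_j^{-1}$ by
\[
z=x_{\rho_j}-\tfrac14\sum_\gamma\eps_\gamma p_\gamma^2,\qquad y_\gamma=x_\gamma+\tfrac12\eps_\gamma p_\gamma,\qquad \eta=p,
\]
where $\gamma$ runs over the children of $\rho_j$, and the other $y$ equal the corresponding $x$. Then $dz+\eta\,dy=dx_{\rho_j}+p\,dx$. The equations \eqref{eq:sys} and $p_i=P_i$ become $z=0$ and \eqref{eq:leg}, with $s_2=2t_2$ and $s_i=t_i$ for $i\ge3$. Condition (i) is clear. Condition (ii) holds because $\pi(Y_j)=\{x_\gamma=0,\ \gamma\ge\rho_j\}$, and (iii) holds because $a=\eps_2/2$.
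\end{proof}

\subsection{Parametric version}

Call a germ of submersion $x:(M,0)\to(\R^N,0)$ \emph{normalizing} if $x^{-1}(H_\alpha)=\pi(\Lambda_\alpha)$, with coorientations, for all $\alpha$. A diffeomorphism as in Theorem \ref{thm:stab} is a normalizing map completed by $m-n$ further coordinates. These give a framing of the space $E=\bigcap_jT_0\pi(Y_j)$.

\begin{theorem}\label{thm:param}
Let the germs $\phi^b_j$ depend smoothly on a point $b$ of a manifold $B$, and satisfy \textup{(i)--(iii)} for every $b$. Let $K\subset B$ be closed, possibly empty.
\begin{enumerate}
\item[(a)] Every smooth family of normalizing maps defined near $K$ agrees, on a smaller neighborhood of $K$, with one defined over all of $B$.
\item[(b)] A smooth family of diffeomorphisms as in Theorem \ref{thm:stab}, defined near $K$, extends in the same sense if and only if its framing of the bundle $(E_b)_{b\in B}$ does. For $m=n$ this is no condition.
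\end{enumerate}
\end{theorem}

\begin{remark}
The framing condition is not listed in \cite[Theorem 3.12]{AGEN}, but for $m>n$ it cannot be dropped. For $b\in S^2$, the transverse hyperplanes $\{q_0=0\}$ and $\{q_0=\langle b,q\rangle\}$ in $\R\times\R^3$ form a family of arboreal fronts with $E=TS^2$. This does not affect Theorem \ref{thm:aut}, where $m=n$.
\end{remark}

The next lemma defines the natural map in Theorem \ref{thm:aut}.

\begin{lemma}\label{lem:perm}
An element of $D(\R^n,H_\cT)$ permutes the pieces $H_\alpha$ by an automorphism of $\cT$. A germ of diffeomorphism preserving $L_\cT$ preserves the zero section.
\end{lemma}

\begin{proof}
In both cases the pieces are domains in distinct connected closed analytic submanifolds, so no two have a point of contact of infinite order. Let $S$ be a connected smooth submanifold of their union, of the same dimension as the pieces. For each piece, take the closure in $S$ of the interior of its intersection with $S$. These finitely many closed sets cover $S$. They are disjoint, since a common point would be a point of contact of infinite order. Hence $S$ lies in a single piece. Applying this to the images of the interiors of the pieces, under the diffeomorphism and its inverse, shows that the pieces are permuted.

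The zero section is the only piece of $L_\cT$ without boundary, so it is preserved. For $\gamma\ne\alpha$, the piece $H_\gamma$ contains a codimension one face of $H_\alpha$ exactly when $\gamma<\alpha$. Indeed, $\{t_{i+1}=0\}\subset H_i$, while for $\gamma\not\le\alpha$ the coordinate $x_\gamma$ is free on each face and does not change sign on $H_\gamma$. So the order is preserved. Finally, near an interior point of the face $\{t_k=0\}$, regard $t_{k-1}$ as a function of $x_1,\dots,x_{k-2}$. By Lemma \ref{lem:sys}, $x_{k-1}+\eps_{k-1}t_{k-1}$ is a defining function of $H_{k-1}$ compatible with its coorientation. It equals $\eps_kt_k^2$ on $H_k$. So $\eps_k$ tells on which side of $H_{k-1}$ the piece $H_k$ lies, and the signs are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
The group $\Aut(\cT)$ acts on $H_\cT$ by permuting coordinates. So the natural map is onto, and its fibers are cosets of its kernel. The kernel is the set of normalizing maps for the Legendrian of Lemma \ref{lem:tilt}. Given a family in the kernel over the unit sphere of a Euclidean space $B$, extend it radially to a neighborhood of $K=\{|b|\ge1\}$. Theorem \ref{thm:param}(a), applied to the constant family $\phi_j$, extends it over the ball.

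Let $\psi$ be a symplectomorphism germ preserving $L_\cT$, and put $\delta_\tau(x,p)=(x,\tau p)$. For $0<\tau\le1$, the germ $\psi_\tau=\delta_\tau^{-1}\psi\delta_\tau$ is symplectic and preserves $L_\cT$. Since $\psi$ preserves the zero section, Taylor's formula extends this family smoothly to $\tau=0$. The limit is symplectic and maps fibers linearly to fibers, so it is the cotangent lift of $\psi|_{\R^n}$. It preserves $L_\cT$ by continuity, whence $\psi|_{\R^n}\in D(\R^n,H_\cT)$. The deformation is smooth in families and fixes all cotangent lifts, which proves the last assertion.
\end{proof}

\subsection{Extracting the square roots}\label{sec:roots}

We now assume the hypotheses of Theorem \ref{thm:stab}. Functions on $M$ are regarded as functions on $S^*M$ by means of $\pi$.

\begin{definition}
Let $\alpha\ge\rho_j$ have depth $k$. A collection of function germs $x_\gamma$ on $(M,0)$ is \emph{adapted at $\alpha$} if, on $\Lambda_\alpha$, the functions $x_1,\dots,x_k$ solve the system \eqref{eq:sys} of length $k$ with each $t_i$ equal to $s_i$ times a smooth positive function. For $k=1$ we also require $dx_1(0)$ to be a positive multiple of $\zeta_j$.
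\end{definition}

\begin{proposition}\label{prop:roots}
Let $\alpha$ have depth $k\ge2$, and let $x_1,\dots,x_{k-1}$ be adapted at $\alpha_1,\dots,\alpha_{k-1}$. Then on $\Lambda_k$ there are unique functions $t_2,\dots,t_k$, each $t_i$ equal to $s_i$ times a smooth positive function, which satisfy the first $k-1$ equations of \eqref{eq:sys}.
\end{proposition}

Two short computations will give the signs of the radicands.

\begin{lemma}\label{lem:first}
If $x_1$ is adapted at $\alpha_1$, then its second derivative at $0$ along the $s_2$-axis is nonzero and has sign $\eps_2$.
\end{lemma}

\begin{proof}
Complete $x_1$ to coordinates $(x_1,q)$ on $M$. Near $\zeta_j$ the cooriented contact structure is given by $\theta=dx_1+p\,dq$. We have $p=0$ on $\Lambda_1$ and $dq=0$ on $\nu$. The axis lies in a Legendrian, so $\dot x_1=-p\cdot\dot q$ along it. In the notation of \eqref{eq:a},
\[
\ddot x_1(0)=-dp(v)\cdot dq(v)=-dp(v'')\cdot dq(v')=d\theta(v',v'')=d\theta(v',v).
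\]
This is a positive multiple of $(d\eta\wedge dy)(v',v)=a$, which has sign $\eps_2$ by (iii).
\end{proof}

\begin{lemma}\label{lem:next}
If $x_1,\dots,x_i$ are adapted at $\alpha_i$, where $i\ge2$, then $x_i=w\,y_i$ on $\Lambda_{i-1}$, with $w$ smooth and $w(0)>0$.
\end{lemma}

\begin{proof}
On $\Lambda_i$ we have $x_i=-\eps_it_i$. So $x_i$ vanishes on the face $\{s_i=0\}$, which is $\Lambda_{i-1}\cap\{y_i=0\}$ by Lemma \ref{lem:faces}(a). Since $y_i$ is one of the coordinates on $\Lambda_{i-1}$, we get $x_i=wy_i$ there. Thus, for some $c>0$,
\[
dx_i=w(0)\,dy_i\ \text{ on }T_0\Lambda_{i-1},\qquad dx_i=-c\,\eps_i\,ds_i\ \text{ on }T_0\Lambda_i.
\]
If $i\ge3$, Lemma \ref{lem:faces}(b) says that these two spaces coincide and that $dy_i=-\eps_ids_i$ on them. Hence $w(0)=c$. If $i=2$, then $dx_2$ vanishes on $\nu$, so $-c\,\eps_2=dx_2(v)=dx_2(v')=-w(0)a$. Hence $w(0)=c/|a|$ by (iii).
\end{proof}

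\begin{proof}[Proof of Proposition \ref{prop:roots}]
Uniqueness is Lemma \ref{lem:sys}(a). Let $1\le i<k$, and suppose that $t_2,\dots,t_i$ have been found and satisfy the first $i-1$ equations. On $\Lambda_k$ put
\[
g=x_i+\eps_it_i,\qquad F=\{s_{i+1}=0\}.
\]
By Lemma \ref{lem:faces}(a), the face $F$ lies in $\Lambda_i$.

\emph{Step 1: $g$ vanishes on $F$.} By hypothesis, $\Lambda_i$ carries its own solution of the system of length $i$. By Lemma \ref{lem:sys}(a), that solution agrees on $F$ with our $t_2,\dots,t_i$. Its last equation says that $g=0$ on $F$.

\emph{Step 2: $dg$ vanishes at the points of $F$.} Let $\zeta\in F$, and consider the covector $\sum_{r\le i}P_r(\zeta)\,dx_r$ at $\pi(\zeta)$. By Lemma \ref{lem:sys}(b) applied on $\Lambda_i$, it annihilates $d\pi(T_\zeta\Lambda_i)$. Both $\Lambda_i$ and $\Lambda_k$ are Legendrian and immersed by $\pi$, so
\[
d\pi(T_\zeta\Lambda_i)=\ker\zeta=d\pi(T_\zeta\Lambda_k).
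\]
Lemma \ref{lem:sys}(b), now applied on $\Lambda_k$, gives $P_i\,dg=0$ on $T_\zeta\Lambda_k$. The function $P_i$ is a positive multiple of $s_2\cdots s_i$, so it is nonzero on a dense subset of $F$. This proves the claim. By Taylor's formula,
\[
g=u\,s_{i+1}^2\qquad\text{with $u$ smooth.}
\]

\emph{Step 3: $\eps_{i+1}u(0)>0$.} On the $s_{i+1}$-axis we have $g=x_i$. For $i=1$ the claim is therefore Lemma \ref{lem:first}. For $i\ge2$ the axis lies in the face $\{s_i=0\}\subset\Lambda_{i-1}$. Lemmas \ref{lem:next} and \ref{lem:faces}(a) then give $g=wy_i=\eps_{i+1}w\,s_{i+1}^2$ along it, with $w(0)>0$.

The function $t_{i+1}=s_{i+1}\sqrt{\eps_{i+1}u}$ has the required form and solves the $i$-th equation.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We choose the functions $x_\alpha$ in order of increasing depth. Let $x_{\rho_j}$ be a defining function of the hypersurface $\pi(\Lambda_{\rho_j})$, with $dx_{\rho_j}(0)$ a positive multiple of $\zeta_j$. For $\alpha$ of depth $k\ge2$, take $t_k$ from Proposition \ref{prop:roots}, and let $x_\alpha$ be any function on $M$ with
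\begin{equation}\label{eq:choice}
x_\alpha=-\eps_kt_k\quad\text{on }\Lambda_\alpha.
\end{equation}
Such a function exists because $\pi$ embeds the germ $\Lambda_\alpha$. The collection $x=(x_\alpha)$ is adapted at every vertex.

We claim that the $dx_\alpha(0)$ are linearly independent. Fix $j$. The kernel of $dx_{\rho_j}(0)$ is identified by $d\pi$ with $T_0\Lambda_{\rho_j}$. By Lemmas \ref{lem:next} and \ref{lem:faces}(b), on this space $dx_\alpha$ is a positive multiple of $dy_\alpha$ if $\alpha>\rho_j$ has depth two. If $\alpha$ is deeper, the same holds modulo $dy_{\alpha_2}$. Hence the $dx_\alpha(0)$ with $\alpha\ge\rho_j$ form a basis of the conormal space of $\pi(Y_j)$. The claim now follows from (ii).

Complete $x$ to a coordinate system $(x,q)$ on $M$. By adaptedness, $(x,q)\circ\pi$ maps $\Lambda_\alpha$ into $H_\alpha\times\R^{m-n}$. This map is an immersion between quadrants of dimension $m-1$, and it pulls back each boundary coordinate $t_i$ to a positive multiple of $s_i$. By the inverse function theorem it is a diffeomorphism of germs. The coorientations agree at $0$ by the choice of $x_{\rho_j}$, and hence everywhere. Finally, $C(\Lambda_\alpha)$ is the nonnegative conormal bundle of $\pi(\Lambda_\alpha)$, which gives the assertion about the cotangent lift.
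\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
We have just seen that a collection adapted at all vertices is a normalizing map. Conversely, a normalizing map is adapted at all vertices. This is clear in depth one. In greater depth it follows by induction: the map solves \eqref{eq:sys} on $\Lambda_\alpha$, and by Lemma \ref{lem:sys}(a) the solution is the one found in Proposition \ref{prop:roots}.

For (a), construct $x^b_\alpha$ in order of increasing depth, so as to agree with the given family near $K$. Once the earlier functions are fixed, the $t_i$ depend smoothly on $b$. The condition on $x^b_\alpha$ is either \eqref{eq:choice} or that of being a defining function with the given coorientation, and in both cases it is convex. It has solutions smooth in $b$ near every point of $B$, and the given family is a solution near $K$. A partition of unity on $B$ glues these solutions.

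For (b), necessity is clear. For sufficiency, extend $x^b$ by (a), and note that $E_b=\ker dx^b(0)$. It remains to find $q^b:(M,0)\to(\R^{m-n},0)$ such that $dq^b(0)|_{E_b}$ is the prescribed framing. This condition is again convex, and locally in $b$ it is solved by linear maps. So these solutions can be glued to the given one in the same way.
\end{proof}

\end{document}
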